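\documentclass[leqno]{article}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Di}{\Delta_{\mathrm{inj}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{propo}[subsection]{Proposition}
\newtheorem{alem}{Lemma}
\renewcommand{\thealem}{A.\arabic{alem}}
\newtheorem*{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

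\begin{document}

\title{THE FACE MAPS OF A $2$-SEGAL SPACE\\ DETERMINE ITS DEGENERACIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The $2$-Segal spaces of Dyckerhoff and Kapranov~\cite{DK}, which
G\'alvez-Carrillo, Kock and Tonks~\cite{GKT1} arrived at independently as
decomposition spaces, are the simplicial objects behind Hall algebras and
incidence coalgebras. They form the second level of a hierarchy of upper and
lower $d$-Segal conditions~\cite{DK,Poguntke}, all of which concern only the
face maps. The degeneracy maps supply the units, and were originally subject to
an extra axiom, unitality. Feller, Garner, Kock, Proulx and Weber~\cite{FGKPW}
showed that this axiom holds in every $2$-Segal space, and Walde~\cite{Walde}
proved analogues for higher $d$. In both works a complete, homotopy coherent
system of degeneracies is part of the hypothesis. For ordinary Segal spaces more
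is known: by theorems of Harpaz~\cite{Harpaz} and Haugseng~\cite{Haugseng},
which extend Lurie's theorem on quasi-unital algebras~\cite[\S5.4.3]{HA}, having
degeneracies is a property of the underlying semi-simplicial space. Related
results under inner horn-filling conditions are due to Steimle~\cite{Steimle}
and Oldervoll~\cite{Oldervoll}.

Here we remove the coherent degeneracies from the hypothesis of~\cite{FGKPW} and
obtain them as part of the conclusion.

\begin{thm}
Suppose that a semi-simplicial $2$-Segal space has degeneracy maps on simplices
of dimension at most $2$, satisfying the simplicial identities up to unspecified
homotopies. Then it underlies a unital $2$-Segal space, and the space of such
simplicial extensions is contractible.
\end{thm}

We go on to determine, for every $d$, how much of the degeneracy structure of a
$d$-Segal object is redundant. For upper $3$-Segal objects, all of it is. For
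lower $3$-Segal and for $4$-Segal objects, it is necessary and sufficient to
remember the degeneracies of vertices. Beyond that the answer depends on the
ambient category. For $d$-Segal sets with $d\geqslant5$ one must remember
exactly the degeneracies of simplices of dimension at most $d-4$. Each further
homotopy group costs one more dimension, and for spaces no finite bound exists.
In the range where some degeneracies have to be remembered, we prove uniqueness
and its sharpness, but give no criterion for existence.

Two ideas are borrowed. We build degeneracies by right Kan extension from a
semi-simplicial space with marked edges, following Harpaz~\cite{Harpaz}, and we
reach the outer degeneracies by a retract argument, in the spirit
of~\cite{FGKPW}.

\section{Definitions and theorems}

Throughout, $\C$ is an $\infty$-category with finite limits. We regard $\Delta$
as the category of finite nonempty linear orders, with join $*$, and write $\Di$
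for the subcategory of injections. A semi-simplicial object is a functor
$\Di\op\to\C$, and $U$ is the forgetful functor from simplicial to
semi-simplicial objects. A subset of a linear order is \emph{gapped} if no two
of its elements are adjacent.

\begin{defi}
(cf.~\cite{Walde}, \cite[Definition~4]{Hackney}) Let $Z$ be a simplicial or
semi-simplicial object and let $k\geqslant1$. Each gapped subset $E\subset I$
with $k+1$ elements gives a cube $J\mapsto Z(I\setminus J)$, for $J\subseteq E$.
We call $Z$
\begin{itemize}
\item \emph{lower $(2k-1)$-Segal} if all these cubes are cartesian;
\item \emph{lower $2k$-Segal} if those with $\min I\notin E$ are cartesian;
\item \emph{upper $2k$-Segal} if those with $\max I\notin E$ are cartesian;
\item \emph{upper $(2k+1)$-Segal} if those with $\min I,\max I\notin E$ are
cartesian.
\end{itemize}
\emph{Segal} means lower $1$-Segal. For $d\geqslant2$, \emph{$d$-Segal} means
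both upper and lower $d$-Segal.
\end{defi}

For simplicial objects these agree with the conditions defined by cyclic
polytopes~\cite{Walde,Poguntke}, and an upper or lower $d$-Segal object is
$(d+1)$-Segal~\cite[Proposition~2.10]{Poguntke}. It is immediate from the
definition, also for semi-simplicial objects, that Segal implies $2$-Segal and
that either $2$-Segal condition implies upper $3$-Segal.

A simplicial object $X$ is \emph{unital} if for all $0\leqslant i\leqslant m$
the map $s_i$ induces an equivalence $X_m\simeq X_{m+1}\times_{X_1}X_0$. The
pullback is formed from the edge $\{i,i+1\}$ and $s_0\colon X_0\to X_1$. We do
not include any Segal condition in this notion, which is called stiffness
in~\cite{GKT2}. The theorem of~\cite{FGKPW} says that $2$-Segal simplicial
objects are unital.

\begin{defi}
Let $Z$ be a semi-simplicial object. \emph{Weak degeneracies up to dimension
$N\leqslant\infty$} are maps $s_i\colon Z_m\to Z_{m+1}$, for
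$0\leqslant i\leqslant m<N$, which satisfy in the homotopy category of $\C$ all
simplicial identities among the $Z_m$ with $m\leqslant N$. A \emph{quasi-unit}
is a map $\eta\colon Z_0\to Z_1$ such that $d_0\eta$, $d_1\eta$ and the four
maps
\[
d_0,d_1\colon Z_0\times_{\eta,Z_1,d_2}Z_2\to Z_1,\qquad
d_1,d_2\colon Z_0\times_{\eta,Z_1,d_0}Z_2\to Z_1
\]
are equivalences.
\end{defi}

A functor is a \emph{subcategory inclusion} if it induces monomorphisms on
mapping spaces and every equivalence between objects in its image lifts to an
equivalence. These are the monomorphisms of $\infty$-categories. A diagram lifts
along such a functor as soon as its objects and arrows do, and the space of
lifts is then contractible.

\begin{thmA}
On upper $3$-Segal simplicial objects of $\C$, the functor $U$ is a subcategory
inclusion. Its image is described as follows.
\begin{enumerate}
\item An upper $3$-Segal semi-simplicial object extends to a simplicial object
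if and only if it has weak degeneracies up to dimension $\infty$. A
semi-simplicial map between upper $3$-Segal simplicial objects extends if and
only if it commutes up to homotopy with $s_1\colon X_2\to X_3$.
\item A $2$-Segal semi-simplicial object extends if and only if it has weak
degeneracies up to dimension $3$, and if and only if it has a quasi-unit. A
semi-simplicial map between $2$-Segal simplicial objects extends if and only if
it commutes up to homotopy with $s_0\colon X_0\to X_1$.
\end{enumerate}
In both cases the degeneracies of the extension are homotopic to the given weak
ones.
\end{thmA}

\begin{cor}
Let $W$ and $X$ be simplicial objects, with $X$ upper $3$-Segal. Every map
$UW\to UX$ that is cartesian on inner face maps extends uniquely to a simplicial
map.
\end{cor}

Dimension $3$ cannot be lowered to $2$ in part 2. For a nontrivial group
$\Gamma$, let $Z(I)$ be the value of the nerve of $\Gamma$ on
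$I\setminus\{\min I\}$, with a point as the value on $\varnothing$
(cf.~\cite[\S3.7]{DK}). This is $2$-Segal, since the nerve of a group turns the
deletion of any two out of at least three vertices into a pullback. As
$Z_0=Z_1=*$ and $Z_2=\Gamma$, it has weak degeneracies up to dimension $2$. But
a simplicial extension would be unital, which would force $Z_2\cong Z_1$.

For $r\geqslant0$, let $\Delta_r\subset\Delta$ be the subcategory of maps that
are injective or have at most $r$ elements in their image, and let $U_r$ be
restriction to $\Delta_r$. Thus $U_0=U$, and $U_r$ remembers the face maps
together with all iterated degeneracies of simplices of dimension less than $r$.

\begin{thmB}
Let $0\leqslant t\leqslant\infty$ and $0\leqslant r<\infty$, and fix one of the
conditions in the table. The functor $U_r$ is a subcategory inclusion on the
simplicial objects satisfying that condition, for every $\C$ with $t$-truncated
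mapping spaces, if and only if $r\geqslant r_0$.
\[
\begin{array}{l|c}
\text{\rm condition} & r_0\\ \hline
\text{\rm upper $3$-Segal, or any stronger condition} & 0\\
\text{\rm lower $3$-Segal; $4$-Segal} & 1\\
\text{\rm upper $d$-Segal; lower $d$-Segal \ $(d\geqslant4)$} & d-2+t\\
\text{\rm $d$-Segal \ $(d\geqslant5)$} & d-3+t
\end{array}
\]
\end{thmB}

Here $t=0$ is the case of ordinary categories, and $t=\infty$ puts no
restriction on $\C$.

\section{The proof of Theorem A}

We work in spaces until the last step. The functor $U_r$ has a right adjoint
$R_r$, with $(R_rZ)_n=\Map(U_r\Delta^n,Z)$. We write $R=R_0$, and
$\pi\colon URZ\to Z$ for the counit, which evaluates on the top simplex. Both
theorems use the following consequence of the adjunction.

\begin{quote}
$(\dagger)$ Suppose that for each $X$ in some class the unit $X\to R_rU_rX$ is a
monomorphism whose image depends only on $U_rX$. Then $U_r$ is a subcategory
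inclusion on that class, and a map $U_rW\to U_rX$ extends precisely when its
adjoint lands in $X$.
\end{quote}

Indeed, $\Map(W,X)\to\Map(W,R_rU_rX)$ is then a monomorphism. An equivalence
$U_rX'\simeq U_rX$ identifies the two images and therefore lifts, and the lift
is an equivalence because $\Delta_r$ contains all objects.

For a semi-simplicial space $Z$ and $y\in Z_n$, let $\ext(y)$ be the fibre over
$y$ of the map $\coprod_{\ell,m\geqslant0}Z_{\ell+n+m}\to Z_n$ that deletes the
first $\ell$ and the last $m$ vertices. For each face $y'$ of $y$ there is a
restriction map $\ext(y)\to\ext(y')$. Call an edge $e$ \emph{invertible} if
$\ext(e)\to\ext(d_0e)$ and $\ext(e)\to\ext(d_1e)$ are equivalences. This says
that whenever $v,w$ are adjacent in $I$, in either order, the square
\begin{equation}\label{eq:inv}
\vcenter{\xymatrix@R-1em{
Z(I)\ar[r]\ar[d] & Z(I\setminus w)\ar[d]\\
Z(\{v,w\})\ar[r] & Z(\{v\})}}
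\end{equation}
is a \emph{pullback over $e$}, that is, it induces an equivalence on the
vertical fibres at $e$. Let $R^\natural Z\subseteq RZ$ consist of the maps
$U\Delta^n\to Z$ that send degenerate edges to invertible edges. It is a
simplicial subspace, given in each degree by a union of components.

\begin{propo}\label{prop:unital}
\textup{(a)} If every vertex of $Z$ is the target of an invertible edge, then
$\pi\colon UR^\natural Z\to Z$ is an equivalence.
\textup{(b)} If $X$ is a unital simplicial space, the unit identifies $X$ with
$R^\natural UX$.
\end{propo}

The proof needs some facts about invertible edges.

\begin{lem}\label{lem:inv}
\textup{(a)} If $y\in Z(J)$ has an invertible edge at adjacent vertices $v,w$,
then $\ext(y)\to\ext(y|_{J\setminus w})$ is an equivalence.

\textup{(b)} If two edges of a triangle are invertible, so is the third.

\textup{(c)} If $Z$ is $2$-Segal and $\eta$ is a quasi-unit, every edge
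$\eta(x)$ is invertible.

\textup{(d)} The degenerate edges of a unital simplicial space are invertible.
\end{lem}

\begin{proof}
(a) Let $J$ be an interval in $I$. The squares~\eqref{eq:inv} for $I$ and for
$J$ are pullbacks over the given edge. By cancellation, the square with rows
$Z(I)\to Z(I\setminus w)$ and $Z(J)\to Z(J\setminus w)$ is a pullback over $y$.

(b) Call a face $y'$ of the triangle $y$ good if $\ext(y)\to\ext(y')$ is an
equivalence. One of the edges $01$, $12$ is invertible, and by (a) the two other
edges are then good. One of those two is invertible too. The two invertible
edges connect all three vertices, so all vertices are good. The third edge is
thus good and has good vertices, which makes it invertible.

(c) For $|I|=3$, the maps on fibres in the four squares~\eqref{eq:inv} come from
the four equivalences in the definition of a quasi-unit, by taking fibres over
the equivalences $d_0\eta$ and $d_1\eta$. For $|I|>3$, let $z$ be the neighbour
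of $w$ other than $v$ in the cyclic order on $I$. The $2$-Segal conditions give
$Z(I)\simeq Z(I\setminus w)\times_{Z(\{v,z\})}Z(\{v,w,z\})$, by at most two
applications of Lemma~\ref{lem:cubes}(b). This reduces us to the case
$I=\{v,w,z\}$.

(d) Degeneracy gives an equivalence $\ext(x)\to\ext(s_0x)$, and this is a
section of both restriction maps.
\end{proof}

For a tuple $a=(B_0,\dots,B_n)$ of objects of $\Delta$, put
$I_a=B_0*\dots*B_n$, and let $\alpha_a\colon I_a\to[n]$ send the \emph{block}
$B_j$ to $j$. We write $a=0$ for the tuple of singletons. Limits over $a$, or
over a single block $B$, are always taken along injections.

\begin{proof}[Proof of Proposition~\ref{prop:unital}]
(a) Let $G\subseteq Z$ consist of the simplices all of whose edges are
invertible. We first show that $\lim_BG(B)\to G_0=Z_0$ is an equivalence.

Apply~\eqref{eq:inv} repeatedly to the first two vertices of $[0]*B$, and use
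Lemma~\ref{lem:inv}(b). This shows that the edges leaving the first vertex
identify $G([0]*B)$ with the $B$-fold fibre power of $d_1\colon G_1\to G_0$. By
Lemma~\ref{lem:limits}(a), the projection $\lim_BG([0]*B)\to G_1$ is therefore
an equivalence. Next, the transformation $G([0]*B)\to G(B)$ is cartesian in $B$,
by Lemma~\ref{lem:inv}(a) and (b). So Lemma~\ref{lem:limits}(b) gives a pullback
\[
\xymatrix@R-1em{
\lim_BG([0]*B)\ar[r]^-{\simeq}\ar[d] & G_1\ar[d]^{d_0}\\
\lim_BG(B)\ar[r] & G_0\rlap{ .}}
\]
By hypothesis $d_0$ is surjective on components, so the bottom map is an
equivalence.

Now, the set of injections $[m]\to I_a$ is
$\coprod_{\gamma\colon[m]\to[n]}\prod_j\Inj(\gamma^{-1}(j),B_j)$. By
Lemma~\ref{lem:limits}(a), the maps $\alpha_a$ exhibit $U\Delta^n$ as the
colimit over $a\in\Di^{n+1}$ of the presheaves represented by the $I_a$. Hence
$(RZ)_n=\lim_aZ(I_a)$ and
\[
(R^\natural Z)_n=\lim\nolimits_aZ^\natural_a,\qquad
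Z^\natural_a=Z(I_a)\times_{\prod_jZ(B_j)}\textstyle\prod_jG(B_j),
\]
and $\pi$ is the projection at $a=0$. By Lemma~\ref{lem:inv}(a), deleting one
vertex at a time, the transformation $Z^\natural_a\to\prod_jG(B_j)$ is cartesian
in $a$. Thus $\pi$ is a pullback of $(\lim_BG(B))^{n+1}\to Z_0^{n+1}$, which is
an equivalence.

(b) By Lemma~\ref{lem:inv}(d), the unit lands in $R^\natural UX$ and part (a)
applies to $UX$. The unit is a section of $\pi$, so it is an equivalence onto
$R^\natural UX$.
\end{proof}

We transfer this result along d\'ecalage. Fix $p\in\{0,1\}$ and put
$\delta=p+1$. Let $DZ(I)$ be $Z(I*[0])$ if $p=0$, and $Z([0]*I*[0])$ if $p=1$,
and let $\varepsilon\colon DZ\to Z$ delete the $\delta$ added vertices. By
definition, $DZ$ is Segal precisely when $Z$ is upper $2$-Segal (for $p=0$) or
upper $3$-Segal (for $p=1$). Let $R^DZ\subseteq RZ$ be the simplicial subspace
of those $\varphi\colon U\Delta^n\to Z$ for which $D\varphi$ sends the
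degenerate edges of $D\Delta^n$ to invertible edges of $DZ$.

The map $\varepsilon\colon D\Delta^n\to\Delta^n$ has a simplicial section
$\iota$, which sends the added top vertex to $n$ and the added bottom vertex, if
any, to $0$. We obtain maps
\[
(RZ)_n\xrightarrow{\ \lambda\ }(RDZ)_n\xrightarrow{\ \rho\ }(RZ)_n,\qquad
\lambda(\varphi)=D\varphi\circ U\iota,\quad\rho(\psi)=\varepsilon\circ\psi ,
\]
with $\rho\lambda\simeq\id$ by naturality of $\varepsilon$. Note that $\lambda$
carries $R^DZ$ into $R^\natural DZ$.

\begin{propo}\label{prop:unique}
If $X$ is a simplicial space and $DX$ is unital, then the unit identifies $X$
with $R^DUX$.
\end{propo}

\begin{proof}
The formulas for $\lambda$ and $\rho$ apply to simplicial maps as well. They
exhibit $X_n\to(RUX)_n$ as a retract of $(DX)_n\to(RUDX)_n$. The latter is a
monomorphism with image $(R^\natural UDX)_n$, by
Proposition~\ref{prop:unital}(b), so the former is a monomorphism too. Its image
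lies in $R^DUX$ by Lemma~\ref{lem:inv}(d). Conversely, if $\varphi$ lies in
$R^DUX$, then $\lambda\varphi$ comes from $DX$, and so
$\varphi\simeq\rho\lambda\varphi$ comes from $X$.
\end{proof}

\begin{propo}\label{prop:exist}
Suppose that $DZ$ is Segal and that $Z$ has weak degeneracies up to dimension
$N\geqslant2\delta+1$. Then $\pi\colon(R^DZ)_n\to Z_n$ is an equivalence for
$n+2\delta\leqslant N$. If $p=0$ and $Z$ is $2$-Segal, it is an equivalence for
all $n$.
\end{propo}

We prepare the proof with two lemmas. The first is stated in the generality
needed for Theorem~B.

\begin{lem}\label{lem:mono}
Let $P$ be a simplicial space in which the maps
$P_{m+1}\to P_m\times_{P_{m-1}}P_m$ given by the two outer faces are
monomorphisms. Then $P$ is unital. In particular, Segal simplicial spaces are
unital.
\end{lem}

\begin{proof}
By induction, the maps $P_m\to\Sp_m=P_1\times_{P_0}\dots\times_{P_0}P_1$ to the
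spaces of spines are monomorphisms. Let $Q=P_{m+1}\times_{P_1}P_0$, formed at
the edge $\{i,i+1\}$. Omitting that edge from the spine gives a monomorphism
$Q\to\Sp_m$, and $s_i\colon P_m\to Q$ is a map over $\Sp_m$. So it suffices to
show that the shortened spine of each $y\in Q$ is the spine of an $m$-simplex.
For $m\leqslant1$ there is nothing to prove, and for $i=0$ we take $d_0y$. For
$i>0$, the case $m=1$ shows that the triangle $\{i-1,i,i+1\}$ of $y$ is $s_1$ of
its first edge, compatibly with spines. So we can take $d_iy$.
\end{proof}

\begin{lem}\label{lem:weak}
Let $P$ be a Segal semi-simplicial space with weak degeneracies $s_i$ up to
dimension at least $2$. Then $s_0\colon P_0\to P_1$ is a quasi-unit. If
$\bar s_i$ are the degeneracies of any simplicial extension of $P$, then
$s_i\simeq\bar s_i$ wherever $s_i$ is defined.
\end{lem}

\begin{proof}
Let $Q=P_0\times_{s_0,P_1,d_2}P_2$. By the Segal condition, $d_0\colon Q\to P_1$
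is a pullback of $d_0s_0\simeq\id$, and so is an equivalence. Any homotopy
$d_2s_0\simeq s_0d_1$ lifts $s_0\colon P_1\to P_2$ to a map $P_1\to Q$, which is
a section of both $d_0$ and $d_1$ up to homotopy. Hence $d_1\colon Q\to P_1$ is
an equivalence. The other two maps are treated symmetrically.

A simplicial extension is unital by Lemma~\ref{lem:mono}. So a map $f$ into
$P_{m+1}$ whose edge $\{i,i+1\}$ factors up to homotopy through $\bar s_0$
satisfies $f\simeq\bar s_id_if$. Take $f=s_0\bar s_0\colon P_0\to P_2$ and
$i=1$, which is allowed since $d_0f\simeq\bar s_0$. We get $d_2f\simeq d_1f$,
that is, $s_0\simeq\bar s_0$ on $P_0$. Now we may take $f=s_i$, and get
$s_i\simeq\bar s_id_is_i\simeq\bar s_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Put $P=DZ$ and $Y=R^DZ$. The maps $s_{i+p}$ are weak degeneracies on $P$ up to
dimension $N-\delta\geqslant2$. By Lemmas~\ref{lem:weak} and~\ref{lem:inv}(c)
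and Proposition~\ref{prop:unital}(a), $R^\natural P$ is a simplicial extension
of $P$. We identify $(R^\natural P)_m$ with $P_m$, and write $\bar s_i$ for the
degeneracies. Lemma~\ref{lem:weak} and the simplicial identities in $Z$ give
\begin{equation}\label{eq:eps}
\varepsilon\,\bar s_i\simeq s_i\,\varepsilon\colon P_m\to Z_{m+1}
\qquad\text{for } m+1+\delta\leqslant N .
\end{equation}

We claim that $\rho$ carries $R^\natural P$ into $Y$. A point of
$(R^\natural P)_n$ underlies a simplicial map $\Delta^n\to R^\natural P$. So it
suffices to see that $D\varepsilon$ sends the degenerate edges of
$DR^\natural P$ to invertible edges of $P$. Such an edge is $\bar s_py$ with
$y\in P_\delta$. By~\eqref{eq:eps} its image is $s_p\varepsilon y$, which is a
value of the quasi-unit of $P$. This proves the claim.

We now have $\lambda\colon Y_n\to P_n$ and $\rho\colon P_n\to Y_n$, with
$\rho\lambda\simeq\id$ and $\pi\rho\simeq\varepsilon$. Let
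$\theta\colon[n+\delta]\to[n]$ be the image under $\iota$ of the top simplex,
and let $\sigma\colon Z_n\to Z_{n+\delta}=P_n$ be the corresponding composite of
weak degeneracies, so that $\varepsilon\sigma\simeq\id$. The map $\lambda$
evaluates on $\theta$. Hence $\lambda\rho\simeq\varepsilon\theta^*$, with
$\theta^*$ computed in $R^\natural P$. If $n+2\delta\leqslant N$,
then~\eqref{eq:eps} gives $\lambda\rho\simeq\sigma\varepsilon$, and so
\[
\lambda\simeq\lambda\rho\lambda\simeq\sigma\varepsilon\lambda
\simeq\sigma\pi\rho\lambda\simeq\sigma\pi .
\]
Therefore $\rho\sigma\pi\simeq\id$. As also
$\pi\rho\sigma\simeq\varepsilon\sigma\simeq\id$, the map $\pi$ is an
equivalence.

Finally let $p=0$, let $Z$ be $2$-Segal, and let $n\geqslant2$. The section
$\iota$ is natural for the long edge $[1]\to[n]$, and hence so is the retraction
given by $\lambda$ and $\rho$. This makes the left square below a retract of the
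right one:
\[
\vcenter{\xymatrix@R-1em{
Y_n\ar[r]\ar[d]_{\pi} & Y_1\ar[d]^{\pi}\\ Z_n\ar[r] & Z_1}}
\qquad\qquad
\vcenter{\xymatrix@R-1em{
P_n\ar[r]\ar[d]_{\varepsilon} & P_1\ar[d]^{\varepsilon}\\
Z_n\ar[r] & Z_1\rlap{ .}}}
\]
The right square is a pullback by the lower $2$-Segal condition and
Lemma~\ref{lem:cubes}(b), so the left one is too. We already know that $\pi$ is
an equivalence in degrees $0$ and $1$, and so it is one in degree $n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We begin with spaces. Take $p=1$. If $X$ is upper $3$-Segal, then $DX$ is unital
by Lemma~\ref{lem:mono}. By Proposition~\ref{prop:unique} and $(\dagger)$, $U$
is a subcategory inclusion, and $f\colon UW\to UX$ extends exactly when $Df$
sends degenerate edges to invertible ones. This holds if $f$ commutes with
$s_1\colon W_2\to W_3$ up to homotopy. If $X$ is $2$-Segal, it is unital
by~\cite{FGKPW}. Proposition~\ref{prop:unital}(b) then shows that $f$ extends
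exactly when it sends degenerate edges to invertible ones. This holds if $f$
commutes with $s_0\colon W_0\to W_1$ up to homotopy.

Weak degeneracies give an extension by Proposition~\ref{prop:exist}, with
$(p,N)=(1,\infty)$ in part 1 and $(p,N)=(0,3)$ in part 2. A quasi-unit gives one
by Lemma~\ref{lem:inv}(c) and Proposition~\ref{prop:unital}(a). The converse
implications hold in any $\C$: they are clear, except for the existence of a
quasi-unit, which is unitality.

Let $\bar s_i$ be the degeneracies of the extension. In part 1,
Lemma~\ref{lem:weak} applied to $DZ$ identifies the inner weak degeneracies with
the true ones. Then, with $\sigma$ as in the preceding proof,
$s_i\simeq\varepsilon s_{i+p}\sigma\simeq\varepsilon\bar s_{i+p}\sigma
\simeq\bar s_i$ for all $i$. In part 2, the same lemma applies to $DZ$ and to
its mirror image. This covers every weak degeneracy except
$s_0\colon Z_0\to Z_1$, which is handled by the same formula.

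For general $\C$, use the Yoneda embedding, in a larger universe if necessary.
It preserves limits, and $\Fun(\C\op,-)$ preserves subcategory inclusions, so
the first assertion follows. For the rest, it suffices that the objects
$\Map(c,Z)$ and the maps $\Map(c,f)$ extend, which we have shown, and that the
restriction maps $\Map(c,Z)\to\Map(c',Z)$ extend. When $Z$ has weak
degeneracies, the restriction maps commute with them up to homotopy, and hence
with the true ones, so they extend. When $Z$ has a quasi-unit $\eta$, every
vertex $y$ of $\Map(c,Z)$ is the target of an edge $\eta(x)$, whose restriction
is invertible. The triangle $\bar s_1\eta(x)$ has edges $\eta(x)$, $\bar s_0y$
and $\eta(x)$. By Lemma~\ref{lem:inv}(b) the restriction of $\bar s_0y$ is
invertible, as required.
\end{proof}

\begin{proof}[Proof of the Corollary]
As above, we may work in spaces. With $p=1$, the map $Df$ is cartesian on all
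face maps. So $DW$ is Segal, and $Df$ induces equivalences on the spaces
$\ext(y)$. It therefore sends degenerate edges to invertible edges.
\end{proof}

\section{The proof of Theorem B}

The theorem reduces to two propositions, in which $t$ is finite.

\begin{propo}\label{prop:upper}
Let $r\geqslant1$ and let $X$ be a simplicial space. Suppose either that $X$ is
$4$-Segal, or that $X$ is $d$-Segal with $t$-truncated values, where
$d\geqslant5$ and $r\geqslant d-3+t$. Then $X\to R_rU_rX$ is a monomorphism
whose image depends only on $U_rX$.
\end{propo}

\begin{propo}\label{prop:lower}
Consider the upper or the lower $d$-Segal condition with $d\geqslant4$ and any
$t\geqslant0$, or the lower $3$-Segal condition with $t=0$. Put $r=d-3+t$. There
is a simplicial space $Y$ with $t$-truncated values which satisfies the
condition, and an automorphism of $U_rY$ which does not lift to $Y$.
\end{propo}

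\begin{proof}[Proof of Theorem B]
Recall that each one-sided $d$-Segal condition implies the $(d+1)$-Segal
condition. The sufficiency of $r\geqslant r_0$ then follows from Theorem~A and
Proposition~\ref{prop:upper}, by $(\dagger)$ and the Yoneda embedding.

For necessity, take $\C$ to be the $\infty$-category of $t$-truncated spaces.
The lower $3$-Segal example settles the second row of the table. In the third
row, let $r\leqslant d-3+t$. If $r\geqslant d-3$, use
Proposition~\ref{prop:lower} with $r-d+3$ in place of $t$. If $r<d-3$, use the
discrete lower $(r+3)$-Segal example. The fourth row follows from the third,
applied to lower $(d-1)$-Segal objects.
\end{proof}

For a simplicial space $X$ and a simplicial set $K$, write $X(K)=\Map(K,X)$.
For a family $\F$ of disjoint subsets of $I$, let $\Lambda(I;\F)$ be the union
of the faces $\Delta^{I\setminus S}$ with $S\in\F$, and let
\[
g(I;\F)\colon X(I)\to X(\Lambda(I;\F))
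\]
be the restriction map. It compares $X(I)$ with the limit of the rest of the
cube obtained by deleting members of $\F$.

For a tuple $a=(B_0,\dots,B_n)$, put
$K_a=\Lambda(I_a;B_0,\dots,B_n)=\alpha_a^{-1}(\partial\Delta^n)$. Given
$b\in X(\partial\Delta^n)$, let $M^b(a)$ be the fibre of $X(I_a)\to X(K_a)$ over
$b\alpha_a$. This defines an $(n+1)$-fold simplicial space $M^b$, and $M^b(0)$
is the fibre of $X_n\to X(\partial\Delta^n)$ over $b$.

\begin{lem}\label{lem:fibre}
Let $n\geqslant r$. The restriction of $M^b$ to $\Di^{n+1}$ depends only on
$U_rX$ and $U_rb$. Its limit is the fibre over $U_rb$ of
$\Map(U_r\Delta^n,U_rX)\to\Map(U_r\partial\Delta^n,U_rX)$.
\end{lem}

\begin{proof}
Let $h_a$ be the presheaf on $\Delta_r$ represented by $I_a$, and let
$k_a\subseteq h_a$ be the preimage of $U_r\partial\Delta^n$ under $\alpha_a$.
Then $k_a$ is the union of the presheaves represented by the
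$I_a\setminus B_j$. So the map $\Map(h_a,U_rX)\to\Map(k_a,U_rX)$ is
$X(I_a)\to X(K_a)$, which gives the first claim.

A map $\beta\colon[m]\to I_a$ in $\Delta_r$ with $\alpha_a\beta$ surjective has
more than $r$ elements in its image, and so is injective. Thus, naturally in
$a\in\Di^{n+1}$,
\[
h_a([m])=k_a([m])\ \sqcup\coprod_{\gamma\colon[m]\twoheadrightarrow[n]}\
\prod_j\Inj(\gamma^{-1}(j),B_j).
\]
By Lemma~\ref{lem:limits}(a), the colimit over $a$ of the second summand is the
set of surjections $[m]\to[n]$. Hence $U_r\partial\Delta^n\to U_r\Delta^n$ is a
pushout of $\colim_ak_a\to\colim_ah_a$. Mapping into $U_rX$ gives the second
claim.
\end{proof}

\begin{lem}\label{lem:gap}
Under the hypotheses of Proposition~\ref{prop:upper}, let $n\geqslant r$. Let
$u,v$ be non-adjacent elements of a block $B_i$, neither of which is its first
or last element. Then $g(I_a;\{u\},\{v\},(B_j)_{j\neq i})$ is a monomorphism.
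\end{lem}

\begin{proof}
For $V\subseteq[n]\setminus\{i\}$, put
$g_V=g(I_a;\{u\},\{v\},(B_j)_{j\notin V\cup\{i\}})$. We are interested in
$g_\varnothing$. For $j\notin V\cup\{i\}$, Lemma~\ref{lem:cubes}(a) gives
\begin{equation}\label{eq:split}
g_{V\cup\{j\}}\simeq g'\circ g_V ,
\end{equation}
where $g'$ is a pullback of the map $g_V$ for the tuple with $B_j$ deleted.

Suppose first that $X$ is $4$-Segal. As $n\geqslant1$, we can choose $s\neq i$.
We show that $g_V$ is an equivalence whenever $s\notin V$, for all tuples at
once, by induction on the number of indices outside $V\cup\{i,s\}$. If there are
none, the family is $\{u\},\{v\},B_s$. Its members are pairwise non-adjacent.
They avoid the first vertex if $s>i$ and the last vertex if $s<i$, so
Lemma~\ref{lem:cubes}(b) applies. The inductive step is~\eqref{eq:split}.

Now suppose that $X$ is $d$-Segal with $t$-truncated values. We consider only
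sets of the form
\[
V=\{i-2,i-4,\dots,i-2x\}\cup\{i+2,i+4,\dots,i+2y\},\qquad x,y\geqslant0 .
\]
We claim that for every $n\geqslant d-4$ the map $g_V$ is $\ell_n$-truncated,
where $\ell_n=\max(-2,\,t+d-4-n)$. This suffices, as $\ell_n\leqslant-1$ for
$n\geqslant d-3+t$. For $n=d-4$ the claim holds because the source and target
are $t$-truncated. For $n\geqslant d-3$ we use induction on $n$, and for fixed
$n$ descending induction on $|V|$.

If $V$ is maximal, the family consists of $\{u\}$, $\{v\}$ and the blocks $B_j$
with $j\not\equiv i \pmod 2$. These sets are pairwise non-adjacent. Say there
are $k+1$ of them, and that they contain $c$ of the two end vertices of $I_a$.
Counting blocks gives $n=2(k-1)-c$, that is, $n+3=2k+1-c$. For $c=0,1,2$ the
cube is therefore governed by the upper $(n+3)$-Segal condition, one of the two
$(n+3)$-Segal conditions, and the lower $(n+3)$-Segal condition, respectively.
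Since $n+3\geqslant d$, Lemma~\ref{lem:cubes}(b) shows that $g_V$ is an
equivalence.

If $V$ is not maximal, let $j$ be $i-2x-2$ or $i+2y+2$, choosing one that lies
in $[n]$. Then $V\cup\{j\}$ has the required form, and so does $V$ after $B_j$
is deleted. Thus in~\eqref{eq:split} the composite is $\ell_n$-truncated and
$g'$ is $(\ell_n+1)$-truncated. It follows that $g_V$ is $\ell_n$-truncated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We prove the statement for $X_n\to(R_rU_rX)_n$ by induction on $n$. For $n<r$
the presheaf $U_r\Delta^n$ is representable, and the map is an equivalence. Let
$n\geqslant r$. Taking the limit over proper faces, we find that
$X(\partial\Delta^n)\to\Map(U_r\partial\Delta^n,U_rX)$ is a monomorphism whose
image depends only on $U_rX$. By Lemma~\ref{lem:fibre}, it remains to show for
each $b$ that $M^b(0)\to\lim_aM^b(a)$ is a monomorphism whose image depends only
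on the restriction of $M^b$ to $\Di^{n+1}$.

Fix all blocks except $B_i$, and let $M$ be the resulting simplicial space. For
$u,v$ as in Lemma~\ref{lem:gap}, consider the map
\[
M(B_i)\to M(B_i\setminus u)\times_{M(B_i\setminus\{u,v\})}M(B_i\setminus v).
\]
It is obtained from
$X(I_a)\to X(K_a\cup\Delta^{I_a\setminus u}\cup\Delta^{I_a\setminus v})$ by
taking fibres over a point of $X(K_a)$. Since
$\Delta^{I_a\setminus B_i}\subseteq\Delta^{I_a\setminus u}$, the latter is the
map of Lemma~\ref{lem:gap}, so both are monomorphisms. With $p=1$,
Lemma~\ref{lem:mono} now shows that $DM$ is unital. By
Proposition~\ref{prop:unique}, the map $M_0\to(RUM)_0=\lim_BM(B)$ is a
monomorphism with image $(R^DUM)_0$. It is also a section of the projection.

Take the limits over $B_0,\dots,B_n$ one after another. This writes
$M^b(0)\to\lim_aM^b(a)$ as a composite of $n+1$ limits of such monomorphisms, so
it is a monomorphism. A point lies in its image exactly when, for all $i$ and
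all $B_0,\dots,B_{i-1}$, its projection to
$\lim_{B_i}M^b(B_0,\dots,B_i,[0],\dots,[0])$ lies in the corresponding subspace
$(R^DUM)_0$. This description involves only face maps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $n=r=d-3+t$. Reversing the order exchanges the two $2k$-Segal conditions, so
there are three cases, each with $k\geqslant2$. Divide $[n]$ into an interval
$H$ with $t$ elements and its complement $F=\{f_0<\dots<f_{d-3}\}$, and choose
$i\in F$, according to the following table.
\[
\begin{array}{l|l|l}
\text{condition} & \text{position of }H & i\\ \hline
\text{lower $2k$-Segal} & \text{before }f_0 & f_{2k-3}\\
\text{upper $(2k+1)$-Segal} & \text{before }f_0 & f_1\\
\text{lower $(2k-1)$-Segal} & \text{between $f_1$ and $f_2$} & f_0
\end{array}
\]
In the last row, $H$ is empty if $k=2$.

Let $A$ be a topological abelian group of type $K(\Z,t)$. For
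$\alpha\colon I\to[n]$ with image exactly $F$, let $Y_\alpha$ be the group of
labellings of the two-element subsets of $\alpha^{-1}(i)$ by elements of $A$.
For all other $\alpha$, put $Y_\alpha=0$. Given $\beta\colon I'\to I$, define
$Y_\alpha\to Y_{\alpha\beta}$ as follows. If both $\alpha$ and $\alpha\beta$
have image $F$, pull back the labels, giving collapsed pairs the label $0$.
Otherwise use the zero map. This is functorial, because images can only shrink.
Thus $Y(I)=\coprod_\alpha Y_\alpha$ defines a group object over $\Delta^n$.

We check the Segal condition. Let $E\subset I$ be gapped, with $k+1$ elements,
and avoiding the prescribed end vertices. The cube for $\Delta^n$ is cartesian,
so we may work over a fixed $\alpha\colon I\to[n]$. There the cube for $Y$ is a
product over the two-element subsets $\tau\subseteq\alpha^{-1}(i)$. The factor
at $\tau$ has value $A$ at $J\subseteq E$ if $J\cap\tau=\varnothing$ and
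$\alpha(I\setminus J)=F$, and value $0$ otherwise. This factor is identically
zero unless $F\subseteq\alpha(I)$ and $\alpha^{-1}(H)\subseteq E$, so we assume
both. Let $\Sigma$ be the set of vertices that form a whole fibre of $\alpha$
over an element of $F$. As $J$ is gapped, $\alpha(I\setminus J)=F$ holds
precisely when $\alpha^{-1}(H)\subseteq J$ and $J\cap\Sigma=\varnothing$. Hence
the factor is constant in the direction of any element of $E$ outside
$\tau\cup\Sigma\cup\alpha^{-1}(H)$, and is cartesian if there is such an
element. It therefore suffices to show that $E'=E\cap(\Sigma\cup\alpha^{-1}(H))$
has at most $k-2$ elements.

Suppose that $\alpha^{-1}(H)=\varnothing$. This is automatic in the first two
rows, where $E$ avoids the first vertex. Then $\alpha$ maps $E'$ injectively
onto a gapped subset of $F$ which avoids $i$ and the prescribed ends. In each
row this subset lies in a run of $2k-4$ consecutive elements, so
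$|E'|\leqslant k-2$. Otherwise we are in the last row, with $k\geqslant3$. The
interval $\alpha^{-1}(H)$ lies in the gapped set $E$, so it is a single vertex,
and its neighbours, which lie over $f_1$ and $f_2$, are not in $E$. The rest of
$E'$ then maps injectively onto a gapped subset of $\{f_3,\dots,f_{2k-4}\}$, and
again $|E'|\leqslant1+(k-3)=k-2$.

Finally we compare sections. The space of sections of $Y\to\Delta^n$ is
$Y_{\id}=0$. The presheaf $U_r\partial\Delta^n$ is a colimit of representables
at injective $\alpha$, for which $Y_\alpha=0$, so the space of sections of
$U_rY$ over it is contractible. By Lemma~\ref{lem:fibre}, the space of sections
of $U_rY\to U_r\Delta^n$ is thus $\lim_aM^b(a)$, where $b$ is the zero section.
Now $M^b(a)$ is the total fibre of the cube obtained from $Y_{\alpha_a}$ by
deleting blocks. This cube vanishes except where the deleted blocks are the $t$
blocks indexed by $H$. So
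\[
M^b(a)\simeq\Omega^tA^{\Inj([1],B_i)}\simeq\Z^{\Inj([1],B_i)},
\]
and the limit is $\Z$ by Lemma~\ref{lem:limits}(a). Translation by a nonzero
section is an automorphism of $U_rY$. If it lifted to $Y$, then composing the
lift with the zero section would lift that nonzero section, which is impossible.
\end{proof}

\section*{Appendix}

We record two elementary lemmas used above. Here $\Inj(C,B)$ is the set of
order-preserving injections, and colimits are formed in spaces.

\begin{alem}\label{lem:limits}
\textup{(a)} For every finite linear order $C$, possibly empty,
$\colim_{B\in\Di}\Inj(C,B)$ is contractible.

\textup{(b)} Let $P\to Q$ be a cartesian transformation of presheaves of spaces
on $\Di^{n+1}$. Then $\lim P\to\lim Q$ is the pullback of $P(0)\to Q(0)$ along
the projection.
\end{alem}

\begin{proof}
The natural maps $B\to[0]*B\leftarrow[0]$ show that $\Di$ is weakly
contractible, which is (a) for empty $C$. For nonempty $C$ the functor is
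corepresentable. In (b), the fibre over a point of $\lim Q$ is the limit of a
diagram of equivalences over a weakly contractible category. It therefore
projects by an equivalence to each term.
\end{proof}

\begin{alem}\label{lem:cubes}
\textup{(a)} Let $X$ be a simplicial space, and let $B\subset I$ be disjoint
from the members of $\F$. Then $g(I;\F)$ is the composite of $g(I;\F,B)$ and a
pullback of $g(I\setminus B;\F)$.

\textup{(b)} Let $Z$ be a simplicial or semi-simplicial object satisfying one of
the Segal conditions with parameter $k$. Let $S_0,\dots,S_k\subset I$ be
disjoint nonempty subsets which avoid the end vertices prescribed by that
condition, and such that elements of different subsets are never adjacent. Then
the cube obtained by deleting these subsets is cartesian.
\end{alem}

\begin{proof}
(a) The complex $\Lambda(I;\F,B)$ is the union of $\Lambda(I;\F)$ and
$\Delta^{I\setminus B}$, and these meet in $\Lambda(I\setminus B;\F)$.

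(b) We use induction on $\sum|S_j|$. If all $S_j$ are singletons, this is the
definition. Otherwise, say $|S_0|>1$, and choose $w\in S_0$. The cube is the
composite, in one direction, of the cube for $\{w\},S_1,\dots,S_k$ in $I$ and
the cube for $S_0\setminus w,S_1,\dots,S_k$ in $I\setminus w$. Both families
satisfy the hypotheses, since no neighbour of $w$ lies in any of
$S_1,\dots,S_k$. A composite of cartesian cubes is cartesian.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{DK} T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture
Notes in Math.\ 2244, Springer, 2019. arXiv:1212.3563.

\bibitem{FGKPW} M.~Feller, R.~Garner, J.~Kock, M.~U.~Proulx and M.~Weber,
\emph{Every $2$-Segal space is unital}, Commun.\ Contemp.\ Math.\ 23 (2021).
arXiv:1905.09580.

\bibitem{GKT1} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks, \emph{Decomposition
spaces, incidence algebras and M\"obius inversion I: basic theory}, Adv.\ Math.\
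331 (2018). arXiv:1512.07573.

\bibitem{GKT2} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks, \emph{Decomposition
spaces, incidence algebras and M\"obius inversion II: completeness, length
filtration, and finiteness}, Adv.\ Math.\ 333 (2018). arXiv:1512.07577.

\bibitem{Hackney} P.~Hackney, \emph{Coskeletality and the higher Segal
conditions}, arXiv:2607.24476.

\bibitem{Harpaz} Y.~Harpaz, \emph{Quasi-unital $\infty$-categories}, Algebr.\
Geom.\ Topol.\ 15 (2015), 2303--2381. arXiv:1210.0212.

\bibitem{Haugseng} R.~Haugseng, \emph{Segal spaces, spans, and semicategories},
Proc.\ Amer.\ Math.\ Soc.\ 149 (2021). arXiv:1901.08264.

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Oldervoll} T.~P.~Oldervoll, \emph{Quasi-unital inner Kan spaces},
arXiv:2601.11489.

\bibitem{Poguntke} T.~Poguntke, \emph{Higher Segal structures in algebraic
$K$-theory}, arXiv:1709.06510.

\bibitem{Steimle} W.~Steimle, \emph{Degeneracies in quasi-categories},
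J.~Homotopy Relat.\ Struct.\ 13 (2018).

\bibitem{Walde} T.~Walde, \emph{Higher Segal spaces via higher excision},
arXiv:1906.10619.

\end{thebibliography}

\end{document}
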